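\documentclass[11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\Breg}{B_{\mathrm{reg}}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{A short proof of the inverse spectral theorem\\ for quantum semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
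\maketitle

\begin{abstract}
Le Floch and \VN{} proved that every symplectic invariant of a simple
semitoric system can be computed from the semiclassical joint spectrum of
a pseudodifferential or Berezin--Toeplitz quantization. We give a short
proof of this theorem, whose only semiclassical input is the basic
symbolic calculus.

Quantized exponentials of the angle variables act as ladder operators, and
a counting argument shows that they reach all nearby joint eigenvalues.
Hence the spectrum, magnified around a regular value, converges to the
dual of the period lattice. One integration yields an action function, and
the invariants follow from it by closed formulas. We use no Fourier
integral operators, Bohr--Sommerfeld rules or quantum numbers. The
spectrum is only needed modulo $o(\h)$, rather than $O(\h^2)$.
\end{abstract}

{\small\noindent\emph{2020 Mathematics Subject Classification.} 81Q20, 58J50, 37J35, 53D50.

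\noindent\emph{Key words and phrases.} Semitoric systems. Inverse spectral
theory. Joint spectrum. Ladder operators. Twisting index.}

\section{Introduction}

This article gives a new and shorter explanation of why a semitoric system
can be heard, that is, reconstructed from the spectrum of its
quantization.

A semitoric system is an integrable system $F=(J,H)$ on a symplectic
four-manifold $M$ such that $J$ is proper and generates a circle action,
and whose singularities are of elliptic or focus-focus type. The
Jaynes--Cummings model and the coupled angular momenta are the standard
examples. Under a generic condition, called simplicity, Pelayo and
\VN~\cite{PV09,PV11} classified these systems by the following data:
\begin{enumerate}
\item a convex \emph{polygon};
\item one \emph{marked point} in it for each focus-focus singularity;
\item for each marked point, a \emph{height}, a \emph{twisting number}
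  and a \emph{Taylor series}.
\end{enumerate}

They conjectured~\cite[Conjecture 9.1]{PVsurvey} that $F$ is determined by
the joint spectrum of any pair of commuting semiclassical operators
quantizing it. The Taylor series was shown to be spectrally determined
in~\cite{PV14}, and all the invariants except the twisting numbers
in~\cite{LPV}. Le Floch and \VN~\cite{LV} then settled the conjecture in a
constructive form. We prove the following statement, which is their main
theorem with the precision $O(\h^2)$ relaxed to $o(\h)$.

\begin{theo}[Theorem~\ref{theo:main}]
Suppose that the joint spectrum of a proper quantum semitoric system is
known modulo $o(\h)$ in a vertical strip $\strip$. Then explicit formulas
give all the symplectic invariants of the classical system over $\strip$.
\end{theo}

\begin{coro}
Proper quantum semitoric systems whose joint spectra agree modulo $o(\h)$
have isomorphic classical limits.
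\end{coro}

The proof in~\cite{LV}, which is the only complete one we know of, rests
on quantum numbers. It starts from the Bohr--Sommerfeld rules at regular
values~\cite{Charbonnel,Charles} and the labelling algorithms
of~\cite{DHV}. It extends both to transversally elliptic values, by means
of a microlocal normal form and a theory of asymptotic half-lattices, and
glues the local labellings into a global one. The height comes from a
separate Weyl law in shrinking strips, and the Taylor series from an
induction on linear systems. We replace all of this by three steps.
\begin{enumerate}
\item Near a regular value, the spectrum magnified by $\h^{-1}$ converges
  to the dual of the period lattice (Theorem~\ref{theo:lattice}). Indeed,
  the quantization of $e^{in\cdot\theta}$ shifts joint eigenvalues by a
  lattice vector, and a second coset of the lattice would produce twice as
  many eigenvalues as the volume allows.
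\item These lattices give the differential of an action function $L$.
  Since $L$ is continuous up to the critical values, integration yields
  the polygon and the heights (Proposition~\ref{prop:polygon}). The
  structure of the spectrum near critical values is never needed.
\item The Taylor series and the twisting number are limits of finite
  differences of $L$ (Proposition~\ref{prop:taylor}).
\end{enumerate}

Several ingredients come from earlier work. The closest in spirit
is~\cite{LPV}, where the period lattice is obtained from the
Bohr--Sommerfeld rules by Poisson summation, and then used to find the
focus-focus values and the polygon; our second step follows that idea.
That the singular affine structure determines a simple system is proved by
Tang~\cite{Tang}; see also~\cite{PV14}. The expansion along rays used in
our third step is the one of~\cite[Section 6.3]{LV}, applied to $L$
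instead of its derivative. We extract its coefficients by Richardson
extrapolation, whose first order version appears in~\cite{PV12,LV}.
Viewing $e^{i\theta}$ as a shift of the action is as old as quantum
mechanics; Cushman and \'Sniatycki~\cite{CS} develop this idea with the
Bohr--Sommerfeld lattice as their starting point. Finally, the statement
of Theorem~\ref{theo:lattice} is a weak form of the Bohr--Sommerfeld
rules. What we believe to be new is its direct proof, and the fact that
this weak form suffices for the full constructive theorem.

The article is organized as follows.
\begin{itemize}
\item Section~\ref{sec:classical} recalls the classical invariants.
\item Section~\ref{sec:quantum} describes the quantum setting and states
  the theorem precisely.
\item Sections~\ref{sec:lattice}, \ref{sec:polygon} and~\ref{sec:taylor}
  carry out the three steps above.
\item The Appendix derives from the standard symbolic calculus the four
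  properties of quantization that we use.
\end{itemize}

\begin{rema}
As in~\cite{LV}, ``constructive'' means that each invariant is obtained
from the spectrum through explicit iterated limits. That paper also
contains results of independent interest which we do not reprove: global
labellings, elliptic Bohr--Sommerfeld rules, and rates of convergence in
$\h$. We take our definitions from~\cite{LV}, but use none of its results.
\end{rema}

\section{Semitoric systems and their symplectic invariants}
\label{sec:classical}

Everything in this section belongs to the classification theory of
semitoric systems.

\subsection{Semitoric systems and action variables}

Let $(M,\omega)$ be a connected symplectic four-manifold, with Liouville
measure $|\omega^2|/2$. Our sign conventions are
$\omega(\mathcal X_f,\cdot)=-df$ and $\{f,g\}=dg(\mathcal X_f)$. An
integrable system $F=(J,H):M\to\R^2$ is \emph{semitoric} if $J$ is proper
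and generates an effective $S^1$-action, and the singularities of $F$ are
non-degenerate without hyperbolic component. Following~\cite{LV}, we always
assume that $F$ is \emph{simple}: no level set of $J$ contains two
focus-focus points. An \emph{isomorphism} is a symplectomorphism $\varphi$
such that $F'\circ\varphi=(J,g(J,H))$, with $g$ smooth and
$\partial_yg>0$.

By~\cite[Theorem 3.4 and Corollary 5.10]{VN07}, the fibers of $F$ are
connected, there are finitely many focus-focus values $c_i=(x_i,y_i)$, and
the image of $F$ is the closed set
\begin{equation}\label{eq:image}
B=\{(x,y): x\in J(M),\ H^-(x)\le y\le H^+(x)\}.
\end{equation}
Here $H^\pm$ are continuous, and $H^-<H^+$ in the interior of $J(M)$. The
regular values in $B$ form the set $\Breg=\Int B\setminus\{c_i\}_i$.

Let $c\in\Breg$. The action-angle theorem~\cite{Duistermaat} provides an
open disc $U$ centered at $c$, an \emph{action diffeomorphism}
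$A:U\to A(U)\subset\R^2$, and coordinates
$(\theta,I)\in(\R/2\pi\Z)^2\times A(U)$ on $F^{-1}(U)$, with
$I=A\circ F$ and $\omega=dI_1\wedge d\theta_1+dI_2\wedge d\theta_2$. The
lattice
\[
\Lambda_c=dA(c)^{-1}\Z^2
\]
does not depend on the choice of $A$. It is dual to the period lattice.

\subsection{The polygon and the height invariant}
\label{sec:carto}

Let $\ell$ be the union of the upward half-lines
$\{x_i\}\times[y_i,+\infty)$. By~\cite[Theorem 3.8]{VN07} there is a
\emph{cartographic homeomorphism}
\[
\Phi(x,y)=(x,L(x,y))
\]
from $B$ onto a convex polygon. The function $L$ is smooth on
$B\setminus\ell$, boundary points included, with $\partial_yL>0$, and
$\Phi$ is an action diffeomorphism near each point of
$\Breg\setminus\ell$. The other possible choices of $L$ are exactly the
functions $L+kx+b$, with $k\in\Z$ and $b\in\R$. The same statement holds
with downward half-lines.

The \emph{polygon invariant} is represented by $\Phi(B)$, with marked
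points $\Phi(c_i)$. The \emph{height invariant} of $c_i$ is
\begin{equation}\label{eq:height}
h_i=L(x_i,y_i)-L(x_i,H^-(x_i)).
\end{equation}

\subsection{The Taylor series invariant and the twisting index}
\label{sec:ff}

Fix a focus-focus value and translate it to the origin. Eliasson's normal
form~\cite{VW} gives a smooth function $f$ near $0\in\R^2$, with $f(0)=0$
and $\partial_yf>0$, such that
$(J,f(J,H))=(q_1p_2-q_2p_1,\,q_1p_1+q_2p_2)$ in Darboux coordinates
centered at the singular point. This \emph{Eliasson function} is unique up
to a flat term. For $W=X+iY\notin i[0,+\infty)$, set
\[
\kappa(X,Y)=\frac1{2\pi}\operatorname{Im}(W\log W-W),
\qquad -\frac{3\pi}2<\arg W<\frac\pi2,
\]
so that $\partial_Y\kappa=\frac1{2\pi}\ln|W|$. By~\cite[Section 3]{VN03}
(see~\cite[Section 2.2]{PPT} for this determination of the logarithm),
there is a function $S$, smooth near the origin, such that
\begin{equation}\label{eq:singular}
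L(x,y)=(S-\kappa)\bigl(x,f(x,y)\bigr)
\qquad\text{for $(x,y)\notin\ell$ close to $0$.}
\end{equation}
Let $S^\infty=\sum S_{j,k}X^jY^k$ be its Taylor series. The \emph{Taylor
series invariant} is the class of $S^\infty$ modulo $\R\oplus\Z X$.

Replacing $L$ with $L-px$ changes $S_{1,0}$ into $S_{1,0}-p$. The action
is called privileged when this coefficient lies in $[0,1)$, and the
\emph{twisting number} relative to $\Phi$ is the integer $p$ for which
$L-px$ is privileged. In other words,
\begin{equation}\label{eq:twist}
p=\lfloor S_{1,0}\rfloor .
\end{equation}
The \emph{twisting index} is represented by the polygon $\Phi(B)$
decorated with these integers; see~\cite{AHP} for equivalent descriptions.

\begin{theo}[\cite{PV09,PV11}; see also \cite{PPT}]\label{theo:class}
Simple semitoric systems with the same marked polygon, heights, twisting
numbers and Taylor series invariants are isomorphic. A representative of
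the isomorphism class can be constructed from these data.
\end{theo}

A \emph{vertical strip} is the product $\strip$ of an interval of positive
length, bounded or not, with $\R$. We assume that it meets $\Int B$, since
otherwise $F^{-1}(\strip)$ has empty interior. The \emph{invariants over
$\strip$} are the set $\Phi(B\cap\strip)$ and, for each $c_i\in\strip$,
the marked point, height, twisting number and Taylor series invariant.

\section{Quantum semitoric systems}
\label{sec:quantum}

We work with the three kinds of semiclassical operators considered
in~\cite{LV}:
\begin{enumerate}[label=(M\arabic*)]
\item $\h$-pseudodifferential operators, when $M=T^*X$ with $X$ equal to
  $\R^2$ or to a compact surface;
\item Berezin--Toeplitz operators, when $M$ is compact, K\"ahler and
  quantizable;
\item Berezin--Toeplitz operators on $M=\CC\times N$, where $N$ is a
  quantizable compact Riemann surface.
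\end{enumerate}
The symbol classes are recalled in the Appendix. The parameter $\h$ runs
over a set of positive numbers accumulating at $0$, and limits are taken
along this set.

A \emph{quantum semitoric system} is a pair
$(\hat F_1,\hat F_2)=(\hat J,\hat H)$ of commuting selfadjoint
semiclassical operators whose principal symbols $(F_1,F_2)=(J,H)$ form a
semitoric system. Its \emph{joint spectrum} $\Sigma_\h$ is the support of
the joint spectral measure. We keep the standing assumptions of~\cite{LV}:
the system is \emph{proper}, meaning that $\hat J^2+\hat H^2$ is elliptic
at infinity, and $\Sigma_\h$ is discrete. Thus each point of $\Sigma_\h$
is a joint eigenvalue. By the spectral theorem,
\begin{equation}\label{eq:quasimode}
\dist(\mu,\Sigma_\h)\,\|u\|\le\sum_{j=1}^2\|(\hat F_j-\mu_j)u\|
\end{equation}
for all $\mu\in\R^2$ and all $u$ in the domain of both operators.

Write $a\mapsto\hat a$ for the linear quantization map. We only use the
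following standard properties, which are checked in the Appendix. Here
$a\in C_c^\infty(M;\CC)$, and the $O(\cdot)$ terms in (Q1) and (Q2) are
estimated in operator norm, uniformly for $a$ in a bounded subset of
$C_c^\infty(M;\CC)$.
\begin{enumerate}[label=(Q\arabic*)]
\item $\|\hat a\|\to\sup|a|$ and $\hat a^*\hat a=\widehat{|a|^2}+O(\h)$.
\item The range of $\hat a$ lies in the domain of $\hat F_j$. Both
  $\hat F_j\hat a$ and $\hat a\hat F_j$ equal $\widehat{F_ja}+O(\h)$, and
  $[\hat F_j,\hat a]=-i\h\,\widehat{\{F_j,a\}}+O(\h^2)$.
\item $\limsup_{\h\to0}\,(2\pi\h)^2\Tr(\hat a^*\hat a)\le\int_M|a|^2$.
\item For each compact $K\subset\R^2$ there is $\chi_0\in C_c^\infty(M)$,
  equal to $1$ on $F^{-1}(K)$, such that $\hat\chi_0\psi=\psi+O(\h)$,
  uniformly over unit joint eigenvectors $\psi$ with eigenvalue in $K$.
\end{enumerate}

\begin{defi}
Two families $\Sigma_\h,\Sigma_\h'$ of closed subsets of $\R^2$
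\emph{agree modulo $o(\h)$} if, for every compact set $K$,
\[
\sup_{\lambda\in\Sigma_\h\cap K}\dist(\lambda,\Sigma'_\h)
+\sup_{\lambda\in\Sigma'_\h\cap K}\dist(\lambda,\Sigma_\h)=o(\h),
\]
with the convention $\sup\emptyset=0$. Multiplicities play no role.
\end{defi}

\begin{theo}\label{theo:main}
Let $\Sigma_\h$ be the joint spectrum of a proper quantum semitoric system
of type \textup{(M1)}, \textup{(M2)} or \textup{(M3)}, with principal
symbol $F$, and let $\strip$ be a vertical strip. Let $\Sigma_\h'$ be any
family that agrees with $\Sigma_\h\cap\strip$ modulo $o(\h)$. Then all the
invariants of $F$ over $\strip$ can be computed explicitly from
$(\Sigma'_\h)$, as can the Taylor expansion of the Eliasson function at
each focus-focus value in $\strip$.

In particular, if the joint spectra of two such systems agree modulo
$o(\h)$, their classical systems are isomorphic.
\end{theo}

The theorem follows from the next three sections.
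Proposition~\ref{prop:polygon} gives the focus-focus values in $\strip$
and a cartographic homeomorphism on $B\cap\strip$, hence the marked
polygon and the heights. Proposition~\ref{prop:taylor} then gives the
expansion of $f$ and the series $S^\infty$, hence also the twisting
numbers~\eqref{eq:twist} relative to the same polygon. For the last
assertion, take $\strip=\R^2$. One family $\Sigma'_\h$ then serves as data
for both systems, so they have the same invariants, and
Theorem~\ref{theo:class} applies.

\section{Ladder operators and the lattice of joint eigenvalues}
\label{sec:lattice}

This section contains all the spectral theory in the proof. From now on,
$\Sigma_\h$, $\Sigma'_\h$ and $\strip$ are as in Theorem~\ref{theo:main}.

\subsection{Localization and counting}

\begin{lemm}\label{lemm:local}
Let $K\subset\R^2$ be compact, $g\in C^\infty(\R^2)$ and
$b\in C_c^\infty(M;\CC)$. Uniformly over unit joint eigenvectors $\psi$
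with eigenvalue $\lambda\in K$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widehat{g(F)b}\,\psi=g(\lambda)\,\hat b\psi+O(\h)$;
\item if $|b|^2=g(F)$, then $\|\hat b\psi\|^2=g(\lambda)+O(\h)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Taylor's formula, $(g(F)-g(\lambda))b=\sum_j(F_j-\lambda_j)b_j$, where
$b_1,b_2$ stay bounded in $C_c^\infty(M;\CC)$ for $\lambda\in K$. By (Q2),
the quantization of this function is
$\sum_j\hat b_j(\hat F_j-\lambda_j)+O(\h)$. Applying it to $\psi$
gives~(i).

For (ii), take $\chi_0$ as in (Q4) for the compact set
$K\cup F(\operatorname{supp}b)$. Then $|b|^2=g(F)\chi_0$, so (Q1), (i) and
(Q4) give
\[
\|\hat b\psi\|^2=\langle\widehat{g(F)\chi_0}\,\psi,\psi\rangle+O(\h)
=g(\lambda)\langle\hat\chi_0\psi,\psi\rangle+O(\h)=g(\lambda)+O(\h).
\qedhere
\]
\end{proof}

The next two lemmas are well known; see~\cite{PPV,PVlim} for axiomatic
versions of the first one. We include their proofs, which are short.

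\begin{lemm}\label{lemm:image}
A point $\mu\in\R^2$ belongs to $B$ if and only if
$\dist(\mu,\Sigma_\h)\to0$.
\end{lemm}

\begin{proof}
If $\mu\notin B$, choose a closed disc $K$ centered at $\mu$ and disjoint
from $B$, and $g$ equal to $1$ on $K$ and to $0$ on $B$. For an eigenvalue
in $K$, Lemma~\ref{lemm:local}(ii) with $b=0$ reads $0=1+O(\h)$. So there
is none for small $\h$.

If $\mu\in B$ and $\eta>0$, choose $a\in C_c^\infty(M)$ supported in
$\{|F-\mu|<\eta\}$, with $\sup|a|=1$. By~\eqref{eq:quasimode}, (Q2) and
(Q1),
\[
\dist(\mu,\Sigma_\h)\,\|\hat a\|\le\sum_j\|(\hat F_j-\mu_j)\hat a\|
\le2\eta+o(1).
\]
Since $\|\hat a\|\to1$ and $\eta$ is arbitrary, the distance tends to $0$.
\end{proof}

\begin{lemm}\label{lemm:count}
For every compact $K\subset\R^2$,
\[
\limsup_{\h\to0}\,(2\pi\h)^2\,\#(\Sigma_\h\cap K)\le\Vol F^{-1}(K).
\]
\end{lemm}

\begin{proof}
Let $\chi\in C_c^\infty(\R^2;[0,1])$ be equal to $1$ on $K$, and let
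$b=\chi(F)$, which has compact support because $F$ is proper. Choose a
unit eigenvector $\psi_\lambda$ for each $\lambda\in\Sigma_\h\cap K$.
These vectors are orthogonal, so Lemma~\ref{lemm:local}(ii) gives
\[
(1-O(\h))\,\#(\Sigma_\h\cap K)\le\sum_\lambda\|\hat b\psi_\lambda\|^2
\le\Tr(\hat b^*\hat b).
\]
Apply (Q3), then let the support of $\chi$ shrink to $K$.
\end{proof}

\subsection{Ladder operators}

Fix $c\in\Breg$, an action diffeomorphism $A:U\to\R^2$ with $A(c)=0$, the
corresponding coordinates $(\theta,I)$, and a closed disc $K\subset U$
centered at $c$.

\begin{lemm}\label{lemm:ladder}
For each $n\in\Z^2$, uniformly for $\lambda\in\Sigma_\h\cap K$,
\[
\dist\bigl(\lambda+\h\,dA(\lambda)^{-1}n,\ \Sigma_\h\bigr)=O(\h^2).
\]
\end{lemm}

\begin{proof}
Let $\chi\in C_c^\infty(U;\R)$ be equal to $1$ on $K$, and let
$b=\chi(F)e^{in\cdot\theta}$. Let $w\in C^\infty(\R^2;\R^2)$ coincide with
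$dA(\cdot)^{-1}n$ on the support of $\chi$. Since $F=A^{-1}(I)$ and
$\mathcal X_{I_k}=\partial/\partial\theta_k$, we have
$\{F_j,b\}=iw_j(F)b$. Let $\psi$ be a unit eigenvector for $\lambda$. By
(Q2) and Lemma~\ref{lemm:local}(i),
\[
(\hat F_j-\lambda_j)\hat b\psi=[\hat F_j,\hat b]\psi
=\h\,\widehat{w_j(F)b}\,\psi+O(\h^2)
=\h\,w_j(\lambda)\,\hat b\psi+O(\h^2).
\]
Moreover $\|\hat b\psi\|=1+O(\h)$ by Lemma~\ref{lemm:local}(ii). Now
apply~\eqref{eq:quasimode} with $u=\hat b\psi$ and
$\mu=\lambda+\h w(\lambda)$.
\end{proof}

\subsection{The magnified spectrum}

We say that sets $Z_\h$ \emph{converge} to a set $Z$ if
\begin{enumerate}[label=(\alph*)]
\item $\dist(v,Z_\h)\to0$ for each $v\in Z$, and
\item every limit of points $v_\h\in Z_\h$, along a sequence $\h\to0$,
  belongs to $Z$.
\end{enumerate}

\begin{theo}\label{theo:lattice}
Let $c\in\Breg\cap\Int\strip$, and let $\lambda_\h\in\Sigma'_\h$ tend to
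$c$; for instance, take a point of $\Sigma'_\h$ nearest to $c$. Then the
sets $Z_\h=\h^{-1}(\Sigma'_\h-\lambda_\h)$ converge to $\Lambda_c$.
\end{theo}

\begin{proof}
Near $c$, each point of $\Sigma'_\h$ is within $o(\h)$ of a point of
$\Sigma_\h$, and conversely. Such displacements affect neither (a) nor
(b), so we may replace $\Sigma'_\h$ by $\Sigma_\h$. Nearest points tend to
$c$ by Lemma~\ref{lemm:image}. Property (a) follows from
Lemma~\ref{lemm:ladder}, since $dA(\lambda_\h)\to dA(c)$.

To prove (b), we first rewrite Lemma~\ref{lemm:ladder} in action
coordinates. Let $e_1,e_2$ be the standard basis of $\Z^2$. By Taylor's
formula there is $C>0$ such that, for small $\h$, for each
$\nu\in\Sigma_\h\cap K$ and each $j\in\{1,2\}$, some
$\nu'\in\Sigma_\h\cap U$ satisfies
\begin{equation}\label{eq:step}
|A(\nu')-A(\nu)-\h e_j|\le C\h^2 .
\end{equation}

Suppose that, along a sequence $\h\to0$, there are $\mu_\h\in\Sigma_\h$
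with $(\mu_\h-\lambda_\h)/\h\to v\notin\Lambda_c$. Then
$(A(\mu_\h)-A(\lambda_\h))/\h$ tends to $dA(c)v$, whose distance $\delta$
to $\Z^2$ lies in $(0,1)$. Fix $\varepsilon>0$ so small that
$4C\varepsilon<\delta$ and that the square
$R=[-\varepsilon/10,\,11\varepsilon/10]^2$ is contained in $A(K)$.

Let $\nu$ be $\lambda_\h$ or $\mu_\h$. We claim that, for small $\h$ and
every $n\in\Z^2\cap[0,\varepsilon/\h]^2$, there is
$\nu^n\in\Sigma_\h\cap U$ with
\begin{equation}\label{eq:walk}
|A(\nu^n)-A(\nu)-\h n|\le C(n_1+n_2)\h^2\le2C\varepsilon\h .
\end{equation}
Indeed, $A(\nu)\to0$, so for small $\h$ any point
satisfying~\eqref{eq:walk} lies in $A^{-1}(R)\subset K$.
Hence~\eqref{eq:step} can be applied to it, and the claim follows by
induction on $n_1+n_2$, starting from $\nu^0=\nu$.

The points $A(\lambda_\h)+\h n$ and $A(\mu_\h)+\h n'$, for
$n,n'\in\Z^2$, have mutual distances at least $(\delta-o(1))\h$, which
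exceeds $4C\varepsilon\h$. By~\eqref{eq:walk}, the eigenvalues
$\lambda_\h^n$ and $\mu_\h^{n'}$ are therefore all distinct. Consequently
\[
\h^2\,\#\bigl(\Sigma_\h\cap A^{-1}(R)\bigr)\ge2\varepsilon^2 .
\]
But $F^{-1}(A^{-1}(R))$ has volume $(2\pi)^2\operatorname{area}(R)$, and
$\operatorname{area}(R)=\frac{36}{25}\varepsilon^2<2\varepsilon^2$. This
contradicts Lemma~\ref{lemm:count}.
\end{proof}

\begin{rema}
The trace bound (Q3) cannot be omitted. The direct sum of a system and of
its translate by $\h v$, with $v\notin\Lambda_c$, satisfies (Q1), (Q2) and
(Q4), but its magnified spectrum displays two cosets of $\Lambda_c$.
\end{rema}

\section{Recovering the polygon and the heights from the joint spectrum}
\label{sec:polygon}

\subsection{The differential of the action}

Write $dL=a_1\,dx+a_2\,dy$ on $\Breg\setminus\ell$. Since $\Phi$ is an
action diffeomorphism,
\begin{equation}\label{eq:columns}
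\Lambda_c=\Bigl\{\Bigl(j,\ \frac{k-j\,a_1(c)}{a_2(c)}\Bigr):j,k\in\Z\Bigr\}.
\end{equation}
Thus $a_2>0$ and the class $[a_1]\in\R/\Z$ depend only on $\Lambda_c$, and
downward cuts give the same values. By simplicity, a point of $B$ other
than the $c_i$ avoids either all the upward cuts or all the downward ones.
Hence $a_2$ and $[a_1]$ extend continuously to $B\setminus\{c_i\}_i$,
and~\eqref{eq:columns} holds on the whole of $\Breg$.

The next formulas are versions, without labels, of the spacing formulas
of~\cite[Section 5.1]{LV}.

\begin{lemm}\label{lemm:spacing}
With $c$ and $Z_\h$ as in Theorem~\ref{theo:lattice}, let $T_{j,\h}$ be
the set of ordinates of the points $(s,t)\in Z_\h$ with $|s-j|<1/2$. Then
\begin{align}
\frac1{a_2(c)}&=\lim_{\eta\to0^+}\ \lim_{\h\to0}\
  \inf\{t\in T_{0,\h}:t>\eta\},\label{eq:a2}\\
[a_1(c)]&=\lim_{\h\to0}\
  \bigl[-a_2(c)\inf\{t\in T_{1,\h}:t>0\}\bigr]\quad\text{in }\R/\Z .
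  \label{eq:a1}
\end{align}
\end{lemm}

\begin{proof}
By Theorem~\ref{theo:lattice} and~\eqref{eq:columns}, the sets $T_{j,\h}$
converge to $a_2(c)^{-1}(\Z-ja_1(c))$. So the inner limit
in~\eqref{eq:a2} equals $1/a_2(c)$ as soon as $0<\eta<1/a_2(c)$. The
infimum in~\eqref{eq:a1} stays bounded, and all its limit points belong to
$a_2(c)^{-1}(\Z-a_1(c))$.
\end{proof}

\subsection{The cartographic homeomorphism}

\begin{prop}\label{prop:polygon}
From $(\Sigma'_\h)$ one can compute the set $B\cap\strip$, the focus-focus
values in $\strip$, and the restriction to $B\cap\strip$ of a cartographic
homeomorphism. This gives the marked polygon and the heights over
$\strip$.
\end{prop}

\begin{proof}
\textbf{Step 1. The image.} By Lemma~\ref{lemm:image}, the interior $V$ of
$B\cap\strip$ is the interior of
$\{c\in\Int\strip:\dist(c,\Sigma'_\h)\to0\}$. By~\eqref{eq:image}, we have
$B\cap\strip=\overline V\cap\strip$.

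\smallskip\noindent
\textbf{Step 2. The focus-focus values.} Formula~\eqref{eq:a2} gives $a_2$
at all points of $V$ but finitely many. We have seen that $a_2$ is locally
bounded on $B\setminus\{c_i\}_i$. Near a focus-focus value, translated to
the origin, differentiating~\eqref{eq:singular} gives
\[
a_2=\Bigl(\partial_YS(x,f)-\frac1{2\pi}\ln|x+if|\Bigr)\,\partial_yf
\longrightarrow+\infty .
\]
So the focus-focus values in $\strip$ are the points of $B\cap\strip$ near
which $a_2|_V$ is unbounded. This test is unaffected by the finitely many
points where~\eqref{eq:a2} may fail. We now know $\ell\cap\strip$.

\smallskip\noindent
\textbf{Step 3. The action.} The open set $\Omega=V\setminus\ell$ projects
onto an interval of the $x$-axis, and its vertical sections are intervals.
Hence it is connected. Formula~\eqref{eq:a1} gives $[a_1]$ on $\Omega$.
Choose $c_*\in\Omega$ and a real representative of $[a_1(c_*)]$, and
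extend it to a continuous lift $\tilde a_1:\Omega\to\R$. This lift exists
and equals $a_1+k$ for some integer $k$, because $a_1=\partial_xL$ is
itself a continuous lift. Therefore, along any path in $\Omega$,
\[
\int_{c_*}^{(x,y)}\tilde a_1\,dx+a_2\,dy=L(x,y)+kx+b
\]
for a constant $b$. By Section~\ref{sec:carto}, the right-hand side is the
second component of a cartographic homeomorphism, and we rename it $L$. It
is continuous on $B$ and $\Omega$ is dense in $B\cap\strip$, so we obtain
it on all of $B\cap\strip$ by taking limits. This gives
$\Phi(B\cap\strip)$, the points $\Phi(c_i)$ and the
heights~\eqref{eq:height}.
\end{proof}

\section{Recovering the Taylor series and the twisting numbers}
\label{sec:taylor}

Fix a focus-focus value in $\strip$ and translate it to the origin. Let
$f$ and $S$ be as in~\eqref{eq:singular}, for the function $L$ just
computed. Denote by $f_n$ and $S_n$ the homogeneous terms of degree $n$ in
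their Taylor series.

For functions of a small variable $t>0$, consider the operators
\[
(D\phi)(t)=\phi(2t),\qquad E_n=\prod_{k=0}^{n-1}\frac{D-2^k}{2^n-2^k}.
\]
We have
\begin{equation}\label{eq:dilation}
(D-2^k)\,t^k=0,\qquad (D-2^k)(t^k\ln t)=2^k(\ln2)\,t^k,\qquad E_nt^n=t^n .
\end{equation}
Hence, for $k<n$, the operator $E_n$ annihilates $t^k$, and $E_n^2$ also
annihilates $t^k\ln t$. All these operators preserve the class
$O(t^{n+1}|\ln t|)$.

\begin{prop}\label{prop:taylor}
Let $n\ge1$, and let $v=(v_1,v_2)$, with $v_1\ne0$, be such that
$tv\in\strip$ for small $t>0$. Then
\begin{align}
f_n(v)&=-\frac{2\pi}{2^n\ln2}\ \lim_{t\to0^+}
  t^{-n}E_n^2(D-2^n)\bigl[L(tv)\bigr],\label{eq:fn}\\
S_n(v)&=\lim_{t\to0^+}
  t^{-n}E_n\bigl[L(tv_1,\gamma(t))+\kappa(tv)\bigr],\label{eq:Sn}
\end{align}
where $y=\gamma(t)$ is the solution near $0$ of
$(f_1+\dots+f_n)(tv_1,y)=tv_2$. Consequently the Taylor series of $f$ and
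$S$ can be computed from $(\Sigma'_\h)$.
\end{prop}

\begin{proof}
Since $f(0)=0$, we can write $(tv_1,f(tv))=t\,u(t)$ with $u$ smooth near
$0$. The first component of $u$ is $v_1\ne0$, so $\kappa\circ u$ is smooth
as well. The definition of $\kappa$ gives
\[
\kappa(t\,u(t))=\frac1{2\pi}f(tv)\ln t+t\,\kappa(u(t)).
\]
By~\eqref{eq:singular}, the function $L(tv)+\frac1{2\pi}f(tv)\ln t$ is
thus smooth up to $t=0$. So there are constants $r_k$ with
\[
L(tv)=\sum_{k=0}^n\Bigl(r_k-\frac{f_k(v)}{2\pi}\ln t\Bigr)t^k
+O(t^{n+1}|\ln t|).
\]
The operator $E_n^2(D-2^n)$ annihilates every term of this sum except the
one in $t^n\ln t$, and~\eqref{eq:fn} follows from~\eqref{eq:dilation}.

Since $\partial_yf(0)>0$, the function $\gamma$ is well defined and
$\gamma(t)=O(t)$. Hence $f(tv_1,\gamma(t))=tv_2+O(t^{n+1})$. On the
vertical segment joining $tv$ to $(tv_1,f(tv_1,\gamma(t)))$, the modulus
$|W|$ is comparable to $t$, so $\partial_Y(S-\kappa)=O(|\ln t|)$.
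By~\eqref{eq:singular} and the mean value theorem,
\[
L(tv_1,\gamma(t))+\kappa(tv)=S(tv)+O(t^{n+1}|\ln t|)
=\sum_{k=0}^nS_k(v)\,t^k+O(t^{n+1}|\ln t|).
\]
Applying $E_n$ gives~\eqref{eq:Sn}.

Both formulas involve only values of $L$ in $B\cap\strip$, which are known
by Proposition~\ref{prop:polygon}. The admissible vectors $v$ fill at
least an open half-plane, even if the focus-focus value lies on the
boundary of $\strip$. Evaluating at $n+1$ of them with distinct slopes, we
obtain the polynomials $f_n$ and then $S_n$ by Lagrange interpolation.
Finally $S_0=L(0)$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\begin{rema}
Let $s=-\partial_xf(0)/\partial_yf(0)$. For $n=1$ and $v=(1,0)$ we have
$\gamma(t)=st$ and $\kappa(tv)=0$. The twisting number is therefore
\[
p=\Bigl\lfloor\,\lim_{t\to0^+}\frac{L(t,st)-L(0)}{t}\Bigr\rfloor ,
\]
the integer part of the slope with which the image of the half-line
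$\{y=sx,\ x>0\}$ leaves the marked point in the polygon.
\end{rema}

\begin{rema}
It is conjectured in~\cite[Section 3]{LV} that the system is still
spectrally determined when a level set of $J$ may contain several
focus-focus fibers, each with a single critical point. With $\strip=\R^2$,
our proof covers this case. Section~\ref{sec:lattice} does not use
simplicity. The cartographic homeomorphism with upward cuts still exists,
and $a_2$ and $[a_1]$ are continuous on $\Breg$, by~\cite[Theorem
3.8]{VN07}. Formula~\eqref{eq:singular} holds to the right of each
focus-focus value~\cite[Section 2.2]{PPT}. So these values are the points
of $\Int B$ near which $a_2$ is unbounded, Step~3 in the proof of
Proposition~\ref{prop:polygon} is unchanged, and
Proposition~\ref{prop:taylor} applies with $v_1>0$. We obtain the marked
polygon and the series $S^\infty$ at each marked point, and these data
classify such systems by~\cite[Theorem 4.11]{PPT}. On the other hand, the
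lattices $\Lambda_c$ cannot be expected to suffice for fibers with several
critical points, in view of the examples in~\cite{Tang}.
\end{rema}

\appendix
\section{Semiclassical operators}

\subsection{Symbols and composition}

On $T^*\R^2$, the class $S(m)$ associated with an order function $m$
consists of the functions all of whose derivatives are $O(m)$, and
$\hat a$ is the Weyl quantization. On $T^*X$ with $X$ compact, we use the
Kohn--Nirenberg classes, with $m=\langle\xi\rangle^r$, and Weyl
quantization in charts. In cases (M2) and (M3), $\hat a=\Pi a\Pi$, where
$\Pi$ is the orthogonal projector onto the square integrable holomorphic
sections of the $k$-th power of the prequantum bundle, possibly twisted by
a fixed line bundle, and $\h=1/k$. The weight is $m=1$ in case (M2), and
$m=\langle z\rangle^r$, $z\in\CC$, in case (M3). In all cases
$\hat1=\mathrm{Id}$ and $\hat a^*=\hat{\bar a}$, and bounded subsets of
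$S(1)$ give uniformly bounded operators.

A semiclassical operator of class $S(m)$ is the quantization of a symbol
with an expansion $p+\h p_1+\cdots$ in $S(m)$, up to a remainder that is
negligible in that class. If $P$ is such an operator and $a$ stays in a
bounded subset of $S(1/m)$, then in operator norm
\begin{equation}\label{eq:calculus}
P\hat a=\widehat{pa}+O(\h),\qquad \hat aP=\widehat{pa}+O(\h),\qquad
[P,\hat a]=-i\h\,\widehat{\{p,a\}}+O(\h^2).
\end{equation}
As usual, these identities are first read on smooth rapidly decreasing
vectors and then extended by duality. When $a$ has compact support, the
range of $\hat a$ consists of such vectors.

In case (M1), \eqref{eq:calculus} is the composition theorem combined with
$L^2$ boundedness~\cite[Chapters 4 and 14]{Zworski}. For Berezin--Toeplitz
operators, it follows by applying to each term of the symbol of $P$ the
expansion
\begin{equation}\label{eq:star}
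\hat p\,\hat a=\widehat{pa}+\h\,\widehat{C(p,a)}+O(\h^2),
\qquad p\in S(m),\ a\in S(1/m).
\end{equation}
Here $C$ is a bidifferential operator with $C(p,a)-C(a,p)=-i\{p,a\}$, and
the constant in the remainder is bounded by a product of seminorms of $p$
and $a$. On a compact K\"ahler manifold, \eqref{eq:star} is proved
in~\cite{MM,BMMP}. On $\CC$, see~\cite[Section 3.3]{LF}; it also follows
from the Weyl calculus through the Bargmann
transform~\cite[Chapter 13]{Zworski}.

Case (M3) reduces to these two. The quantization of a product symbol
$a'\otimes a''$ on $\CC\times N$ is $\widehat{a'}\otimes\widehat{a''}$.
So~\eqref{eq:star} holds for product symbols, $C$ being the sum of the
bidifferential operators of the two factors. A general symbol can be
expanded as $\sum_j\alpha_j\otimes\phi_j$, where $(\phi_j)$ is an
orthonormal basis of eigenfunctions of the Laplacian of $N$, ordered by
eigenvalue. Each $C^r$ norm of $\phi_j$ grows at most polynomially in $j$.
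Each symbol seminorm of $\alpha_j$ is $O(j^{-\infty})$, by integration by
parts on $N$. Expanding both $p$ and $a$ in this way and summing, we
obtain~\eqref{eq:star}.

\subsection{Verification of (Q1)--(Q4)}

Property (Q2) and the second half of (Q1) are special cases
of~\eqref{eq:calculus}. The limit $\|\hat a\|\to\sup|a|$ is
standard~\cite{Zworski,BMS,MM}. The upper bound is G{\aa}rding's
inequality in case (M1) and is immediate otherwise, and the lower bound is
obtained by testing on coherent states.

In case (M1), (Q3) is the usual trace formula~\cite[Chapter 9]{DS}. In the
other cases, $\hat a^*\hat a\le\Pi|a|^2\Pi$. The trace of the latter
operator is the integral of $|a|^2$ against the diagonal of the Bergman
kernel, which is uniformly equivalent to $(2\pi\h)^{-2}$~\cite{MM}. On
$\CC\times N$, this kernel is the product of the kernels of the factors.

For (Q4), let $P=\hat J^2+\hat H^2$. By assumption it belongs to a class
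$S(m)$, and its principal symbol $p=|F|^2$ is bounded below by a positive
multiple of $m$ outside a compact set. Choose $\rho>\max_K|\lambda|^2$,
and $\chi_0\in C_c^\infty(M)$ equal to $1$ on the compact set
$\{p\le2\rho\}$. For $\lambda\in K$ we have $p-|\lambda|^2\ge p/2\ge\rho$
on the support of $1-\chi_0$. Hence $a=(1-\chi_0)/(p-|\lambda|^2)$ stays
bounded in $S(1/m)$. If $\psi$ is a unit joint eigenvector for $\lambda$,
then~\eqref{eq:calculus} gives
\[
0=\hat a\,(P-|\lambda|^2)\psi=\psi-\hat\chi_0\psi+O(\h).
\]

\end{document}
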